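\documentclass{amsart}
\usepackage{amssymb}
\def\d{\delta}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cO{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bC{{\mathbb C}}
\def\bT{{\mathbb T}}
\def\bM{{\bf M}}
\def\ra{\rightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Siegel differential eigenforms]{Hecke eigenforms on the arithmetic jet spaces of Siegel modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
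\subjclass[2020]{11F46, 11F32, 11F85}

\begin{abstract}
The Siegel $\d$-modular forms of genus $g\geq 2$ that are finite under the Hecke operators are determined in characteristic zero, for every order and every weight. They form a finite dimensional space, spanned by Frobenius twists of classical nearly holomorphic forms, and they coincide with the forms that are finite under the center of the enveloping algebra. In particular every Siegel $\d$-eigenform has classical eigenvalues, and the weight zero eigenforms $f^{\sharp}$ on modular curves have no counterpart in higher genus.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with a problem that goes back to \cite{eigen}: find all the $\d$-modular forms that are eigenvectors of the Hecke operators. Buium and Saha \cite{BS} solved a version of it on modular curves, mod $p$ and for expansions of order one, and asked for an answer in characteristic zero and in higher order. We give such an answer, for all orders and weights, on the Siegel modular varieties of every genus $g\geq 2$.

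We first recall the objects involved and describe an evident supply of eigenforms. The main result (Theorem \ref{main}) says that there are no others. After stating it we discuss earlier work and the method.

\subsection{Jet spaces \cite{char,book}}
Fix a prime $p\geq 5$ and an integer $N\geq 3$ prime to $p$. Let $k=\overline{\mathbb F}_p$, $R=W(k)$, $K=R[1/p]$. Let $X$ be the moduli scheme of principally polarized abelian schemes of dimension $g\geq 2$ with symplectic similitude level $N$ structure. It is defined over $\bZ_p$, and we view it over $R$. Let $H$ be the first de Rham cohomology of the universal abelian scheme and $\omega\subset H$ the Hodge bundle.

The $p$-jet space $J^r$ of $X$ is the smooth $p$-adic formal scheme obtained by adjoining $\d t,\dots,\d^rt$ to \'etale coordinates $t$ on $X$. Here $\d$ is the universal $p$-derivation, so that $\phi(a)=a^p+p\d a$ is a ring homomorphism. The maps $\phi^i$, formed over $\bZ_p$ and extended $R$-linearly, give morphisms
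$$x_0,\dots,x_r:J^r\ra \widehat{X}.$$
Crystalline Frobenius gives horizontal maps $\Phi:x_{i+1}^*H\ra x_i^*H$ that multiply the symplectic form by $p$. They are isomorphisms on the rigid generic fiber $J^r_K$.

\subsection{Siegel $\d$-modular forms \cite{BB,BV}}
A {\it weight} is a tuple $w=(\rho_0,\dots,\rho_r)$ of irreducible algebraic representations of $GL_g$. We put
$$M^r(w)=H^0\big(J^r_K,\ x_0^*\omega^{\rho_0}\otimes\dots\otimes x_r^*\omega^{\rho_r}\big).$$
For $\rho_i=\det^{k_i}$ this is the usual module of $\d$-modular forms of order $r$ and weight $\sum k_i\phi^i$, with $p$ inverted.

Let $\cH$ be the $\bZ_p$-algebra generated by the spherical Hecke operators at the primes $\ell\equiv 1$ mod $pN$. It acts by summing over isogenies $\beta$. If $\beta$ has multiplier $\ell^m$ we transport sections by the symplectic isomorphism $\ell^{-m/2}\beta^*$, where $\ell^{1/2}\in 1+p\bZ_p$. Other normalizations only rescale the operators. An eigenvector of all the Hecke operators away from $pN$ is of course an eigenvector of $\cH$.

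The center $Z$ of the enveloping algebra of $\g={\mathfrak{sp}}_{2g}$ also acts on $M^r(w)$, by differential operators; cf. Section \ref{exp}.

\subsection{$\d$-modular forms from classical forms}
Let $z$ be the tautological bundle on the Lagrangian Grassmannian of $H$, and let $\cE_j$ be the direct image of $z^{\rho_j}$ on $X_K$. By Borel--Weil, $\cE_j\neq 0$ exactly when all entries of the highest weight of $\rho_j$ are $\leq 0$. For $0\leq i\leq r$ set
$$\cC_i(w)=H^0\Big(X_K,\ \omega^{\rho_i}\otimes\bigotimes_{j\neq i}\cE_j\Big).$$
This is a finite dimensional space of classical nearly holomorphic Siegel modular forms. Given $f\in\cC_i(w)$, pull it back by $x_i$ and evaluate the factor $\cE_j$ at the Lagrangian $\Phi^{j-i}(x_j^*\omega)\subset x_i^*H$, for each $j\neq i$. This defines an $\cH$-linear map
$$\cC_i(w)\ra M^r(w),\qquad f\mapsto f^{[i]}.$$

\subsection{Main result}

\begin{theorem}\label{main}
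Let $g\geq 2$, let $r$ and $w$ be arbitrary, and let $F\in M^r(w)$. The following are equivalent:

i) $F$ lies in a finite dimensional $\cH$-stable subspace;

ii) $F$ lies in a finite dimensional $Z$-stable subspace;

iii) $F=f_0^{[0]}+\dots+f_r^{[r]}$ with $f_i\in\cC_i(w)$.
\end{theorem}

Each $\cE_j$ has a filtration whose graded pieces are bundles $\omega^{\rho}$. So we get:

\begin{corollary}\label{cor}
1) The eigenforms in $M^r(w)\otimes\overline{K}$ span a finite dimensional space. Each of them has the eigenvalues of a holomorphic vector valued Siegel eigenform of level $N$.

2) If two of the integers $k_i$ are positive, there is no eigenform of weight $\sum k_i\phi^i$.

3) Every eigenform of weight $0$, of any order, is locally constant.
\end{corollary}

\begin{remark}
1) No hypothesis is made on slopes, on overconvergence, on residual representations, or on the regularity of the weight. No operator at $p$ is used.

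2) It is essential that $F$ have no singularity along the non-ordinary locus. On the ordinary locus all $p$-adic eigenforms of weight $\rho_0$ occur already in order $0$.

3) The Theorem fails for $g=1$. The forms $f^{\sharp}$ of \cite{eigen}, which were applied to Heegner points in \cite{BP}, are non-constant eigenforms of weight $0$ and order $2$. The present paper makes no assertion about $g=1$, nor about forms mod $p$.
\end{remark}

\subsection{Comments on earlier work and on the method}
Siegel $\d$-modular forms were introduced by Barcau and Buium \cite{BB}. The work closest to ours is that of Buium and Vasiu \cite{BV}, who developed Serre--Tate expansions for these forms and computed the dimension of the quotient of $X$ by the Hecke correspondences in $\d$-geometry. Both papers deal with Hecke covariant forms, whose eigenvalues are those of the constant function. Cuspidal eigenvalues have been studied on modular and Shimura curves, by constructing examples; cf. \cite{eigen,newforms,BaS} and \cite[Problem 3.17]{calc}. We know of no earlier result that restricts the eigenvalues of a Siegel $\d$-eigenform of genus $g\geq 2$.

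Locally a $\d$-modular form is a function of $r+1$ Lagrangians $z_0,\dots,z_r$. These coincide along the canonical lifts, and the Taylor coefficients of $F$ there are $p$-adic modular forms. To see that these coefficients are built from classical forms one must cross the non-ordinary divisor, over which the $z_j$ never coincide. However the $z_j$ can still lie on a {\it line} of the Grassmannian there. We show that on lines a Hecke finite form satisfies differential equations that separate its variables.

The action of $\g$ on nearly holomorphic $p$-adic forms is standard; cf. \cite{Liu}. The separation of variables is a form of Laplace's method for the Euler--Poisson--Darboux equation. In Section \ref{hecke} we use two known ideas. One is restriction to superspecial points, due to Serre and developed in \cite{Ghitza,Howe}. The other is the interpolation of infinitesimal characters through Sen theory, as in \cite{DPS,Pan}. We combine them with the congruence relation of \cite{FC}, so the endoscopic classification is not needed.

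\subsection{Plan of the paper}
Section \ref{rev} collects facts on classical and $p$-adic forms. Section \ref{exp} introduces the expansion along canonical lifts and reduces Theorem \ref{main} to Theorems \ref{A} and \ref{B}. Section \ref{line} is algebraic and separates the variables. Theorem \ref{A} is proved in Section \ref{class} and Theorem \ref{B} in Section \ref{hecke}.

\section{Classical and $p$-adic Siegel modular forms}\label{rev}

\subsection{Frames}
Let $G=Sp_{2g}$ act on the right on symplectic bases $b=(e,f)=(e_1,\dots,e_g,f_1,\dots,f_g)$. Let $Q$ be the stabilizer of the span of $e$, and $L=GL_g$ its Levi subgroup. Write $\g=\n^-\oplus{\mathfrak l}\oplus\n$, with ${\rm Lie}\,Q=\n^-\oplus{\mathfrak l}$. Elements $u\in\n$ are symmetric matrices, and $(e,f)\exp u=(e+fu,f)$.

We say that a vector has {\it weight} $\nu\in\bZ^g$ if the diagonal torus of $L$ acts on it by $t^{-\nu}$. Its {\it degree} is then $|\nu|=\sum\nu_a$. The basis element $\theta_{ab}$ of $\n$ raises the $a$th and the $b$th entry of the weight by one. Put $\theta=\theta_{11}$, and complete it to an ${\mathfrak{sl}}_2$-triple $(\theta,h,\theta^-)$ in which $h$ acts by $\nu_1$.

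Let $P\ra X$ be the $Q$-torsor of symplectic bases of $H$ such that $e$ spans $\omega$. We call these {\it frames}. Near a point of the analytic space attached to $P_K$, trivialize $H$ horizontally. By Kodaira--Spencer the resulting map $b:P\ra G$ is \'etale. Right translations on $G$ thus give an action of $\g$ on $P$ by algebraic vector fields, which extends that of ${\rm Lie}\,Q$ and commutes with $\cH$.

Let $\rho$ have highest weight $k_1\geq\dots\geq k_g$, and put
$$\bM(\rho)=U(\g)\otimes_{U({\rm Lie}\,Q)}\rho^{\vee}.$$
Sections of $\omega^{\rho}$ are the same as $\g$-linear maps from $\bM(\rho)$ to functions on $P$. The module $\bM(\rho)$ is generated by a vector $v_{\rho}$ of weight $(k_1,\dots,k_g)$, and its infinitesimal character is
\begin{equation}\label{chi}
\chi=(k_1-1,\dots,k_g-g).
\end{equation}
Its largest finite dimensional quotient $E(\rho)$ is zero if $k_1>0$, and is defined by the relation $\theta^{1-k_1}v_{\rho}=0$ if $k_1\leq 0$. We write $\bM_j=\bM(\rho_j)$ and $E_j=E(\rho_j)$. The bundle $\cE_j$ is attached to the dual of $E_j$.

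\subsection{Review of classical forms}
Let $\cA=H^0(P_K,\cO)$, and let $\cA_0$ be the space of locally constant functions. We use the following two facts.

\medskip

(C1) {\it Koecher's principle} \cite[V.1]{FC}. Every section over $\widehat X$ of a bundle attached to a representation of $Q$ over $R$ is algebraic. (Koecher's argument extends the section mod $p^m$ to a toroidal compactification, and then one applies formal GAGA.)

(C2) If $\rho$ is non-trivial and $H^0(X_K,\omega^{\rho})\neq 0$, then $k_g\geq 1$ \cite{Freitag,Weissauer}.

\begin{lemma}\label{plus}
We have $\cA=\cA_0\oplus\cA_+$, where $\cA_+$ is a $\g$-submodule all of whose weights lie in $\bZ_{\geq 1}^g$.
\end{lemma}

{\it Proof}. A weight vector can be lowered by $\n^-$ to a non-zero vector killed by $\n^-$, that is, to a component of a holomorphic form. Lowering increases no entry of the weight. By (C2) all degrees in $\cA$ are therefore $\geq 0$, and the part of degree $0$ is $\cA_0$.

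Let $\cA_+$ be the part of positive degree. It is a submodule unless $\n^-$ maps the part of degree $2$ non-trivially to $\cA_0$. In that case we would have, over some component of $X$, a $Q$-equivariant map from $P$ to the affine space $L\backslash Q$. This is a splitting of $\omega\subset H$, and projecting the Gauss--Manin connection would give a connection on $\omega$. But $\det\omega$ is ample, and the component contains a complete curve because the boundary of the minimal compactification has codimension $g\geq 2$. So there is no such connection. Hence $\cA_+$ is a submodule, and the assertion on weights follows from (C2) by lowering inside $\cA_+$. \qed

\subsection{Review of $p$-adic forms \cite{Katz,Hida,Liu}}
Let $X^{ord}\subset\widehat X$ be the ordinary locus. Let $P^{ord}$ be the restriction of $P$ to its generic fiber, and let $\cA^{ord}\supset\cA$ be the $\g$-module of $Q$-finite analytic functions on $P^{ord}$. Let $Ig\ra X^{ord}$ be the Igusa tower, with group $GL_g(\bZ_p)$, and put $\cV=\cO(Ig)[1/p]$.

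\medskip

(P1) Over $Ig$ there is a canonical frame, the {\it Igusa frame}, in which $f$ is horizontal and fixed by Frobenius. Evaluation at this frame identifies sections of the bundle attached to a $Q$-module $W$ with $GL_g(\bZ_p)$-equivariant elements of $\cV\otimes W$.

(P2) The tower $Ig$ is connected over each component of $X^{ord}$ \cite[V.7]{FC}. On such a component an element of $\cV$ is determined by its Fourier expansion $\sum a(T)q^T$ at any one cusp. Under evaluation at the Igusa frame, $\theta_{ab}$ multiplies $a(T)$ by a fixed unit multiple of $T_{ab}$.

(P3) The canonical lift of Frobenius on $X^{ord}$ extends to frames by $(e,f)\mapsto(p\Phi^{-1}e,\Phi^{-1}f)$. This defines injective $K$-linear endomorphisms $V$ of $\cA^{ord}$ and of $\cV$. The space $V^i\cV$ consists of the elements whose expansions at all cusps are supported on $T\equiv 0$ mod $p^i$.

\medskip

The operator $V$ commutes with $\g$ up to an automorphism that fixes ${\mathfrak l}$ and rescales $\n$ and $\n^-$. Hence $V^i\cA_+$ is a $\g$-submodule with the same weights as $\cA_+$.

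\begin{lemma}\label{direct}
The sum $\cA_0+\sum_{i\geq 0}V^i\cA_+$ in $\cA^{ord}$ is direct.
\end{lemma}

{\it Proof}. Since $V$ is injective and $V\cA_0=\cA_0$, it is enough to show that $\cA\cap V\cA^{ord}=\cA_0$. We use the familiar argument of Atkin--Lehner and Ihara. Embed $K$ in $\bC$. The pull back of $P$ to the Siegel half space is a connected open subset of $G(\bC)$, stable under $G({\mathbb R})$. An element of $\cA\cap V\cA^{ord}$ gives a holomorphic function on it that is invariant under $\Gamma(N)$. By (P3), applied to all its $Q$-translates, it is also invariant under translation by $N/p$ times any integral symmetric matrix.

These translations and $\Gamma(N)$ generate a group that is unbounded in $G(\bQ_p)$. It therefore contains the lattice $\Gamma(N)$ with infinite index, and so it is not discrete in $G({\mathbb R})$. The Lie algebra of its closure is normalized by $\Gamma(N)$, so the group is dense. Hence the function is constant. \qed

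\begin{lemma}\label{fin}
Every finite dimensional $\g$-submodule $E\subset\cA^{ord}$ lies in $\cA_0$.
\end{lemma}

{\it Proof}. We may assume $E$ irreducible. Since $\n$ acts nilpotently, (P2) shows that the elements of $E$ are constant on each component of $Ig$. By (P1) some component then gives a non-zero linear form on $E$ that is $L$-invariant and kills $\n E$. So $E$ is trivial, and its elements are locally constant. \qed

\section{Expansion along the canonical lifts}\label{exp}

\subsection{Differential operators}
On $J^r_K$ consider the Lagrangians
$$z_j=\Phi^j(x_j^*\omega)\subset x_0^*H,$$
and identify $x_j^*\omega$ with $z_j$ by $p^{-j}\Phi^j$. Let $\cJ\ra J^r_K$ be the $Q^{r+1}$-torsor of tuples $(b_0,\dots,b_r)$ of symplectic bases of $x_0^*H$ such that the first half of $b_j$ spans $z_j$. We have maps
$$\pi_j:\cJ\ra P,\qquad b_j=(e,f)\mapsto(p^j\Phi^{-j}e,\Phi^{-j}f),$$
lying over $x_j$.

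The map $(x_0,\dots,x_r)$ is \'etale on $J^r_K$, because $t,\d t,\dots,\d^rt$ are polynomials in $t,\phi(t),\dots,\phi^r(t)$ once $p$ is inverted. So a local horizontal trivialization of $x_0^*H$ makes
$$(b_0,\dots,b_r):\cJ\ra G^{r+1}$$
\'etale, and in these coordinates $\pi_j$ depends on $b_j$ only. Right translations give $r+1$ commuting actions of $\g$. A form $F\in M^r(w)$ is then the same as a $\g^{r+1}$-linear map $v\mapsto vF$ from
$$\bM=\bM_0\otimes\dots\otimes\bM_r$$
to functions on $\cJ$. Diagonal left translations depend on the trivialization, but the resulting action of $Z$ does not. It commutes with right translations, so it preserves $M^r(w)$. This is the action meant in Theorem \ref{main}.

\subsection{The expansion map}
The canonical lift of Frobenius defines a section of $J^r$ over $X^{ord}$, along which $z_0=\dots=z_r$. It lifts to a map $\iota:P^{ord}\ra\cJ$, $b\mapsto(b,\dots,b)$. Define
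$$\Theta_F:\bM\ra\cA^{ord},\qquad \Theta_F(v)=(vF)\circ\iota.$$
In local coordinates $\iota$ is the diagonal embedding of $G$. Hence $\Theta_F$ is linear for the diagonal action of $\g$, and $\Theta_{\zeta F}=\zeta\Theta_F$ for $\zeta\in Z$. (The antipode is trivial on $Z$.) Note also that $n\circ\pi_i\circ\iota=V^in$ for $n\in\cA^{ord}$.

\begin{lemma}\label{principle}
1) The map $F\mapsto\Theta_F$ is injective.

2) Every $\g$-linear map $\bM\ra V^i\cA$ that factors through $\bM_i\otimes\bigotimes_{j\neq i}E_j$ equals $\Theta_{f^{[i]}}$ for some $f\in\cC_i(w)$.
\end{lemma}

{\it Proof}. If $\Theta_F=0$ then all derivatives of $F$ vanish along $\iota$, whose image meets every component of $\cJ$. This gives 1).

The components of $f^{[i]}$ are sums of products of functions $n\circ\pi_i$, $n\in\cA$, with polynomials in the entries of the matrices $b_i^{-1}b_j$. So $\Theta_{f^{[i]}}$ is a map of the kind described in 2). The map $f\mapsto f^{[i]}$ is injective because the $b_j$ are independent local coordinates. By Frobenius reciprocity the maps in 2) form the space ${\rm Hom}_Q(\rho_i^{\vee}\otimes\bigotimes_{j\neq i}E_j,V^i\cA)$, which has the same finite dimension as $\cC_i(w)$. \qed

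\subsection{Admissible forms}
For a polynomial $S$ in one variable let $\zeta_S$ be the element of $Z$ (with scalars extended) whose Harish-Chandra image is
$$\prod_{\epsilon\in\{\pm1\}^g}S(\epsilon_1\chi_1+\dots+\epsilon_g\chi_g).$$

\begin{definition}
A form $F\in M^r(w)$ is {\it admissible} if $\zeta_SF=0$ for some non-zero $S\in\bC_p[Y]$.
\end{definition}

We will prove:

\begin{theorem}\label{A}
Every admissible form satisfies condition iii) of Theorem \ref{main}.
\end{theorem}

\begin{theorem}\label{B}
Every form satisfying condition i) of Theorem \ref{main} is admissible.
\end{theorem}

These two statements imply Theorem \ref{main}. Indeed iii) implies i), so the forms satisfying i), those satisfying iii), and the admissible forms are the same. They form a finite dimensional $Z$-stable space, hence they satisfy ii). Conversely a form satisfying ii) is admissible: take for $S$ a high power of a polynomial that vanishes at $\sum\chi_a$ for each of the finitely many characters $\chi$ involved.

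\section{Separation of variables along a line}\label{line}

In this section and the next $F$ is admissible and $\cN=\Theta_F(\bM)$. So $\zeta_S$ kills $\cN$.

Let $\tau=(\tau_0,\dots,\tau_r)$ be indeterminates, and let $\theta^{(j)}$ denote $\theta$ acting on the factor $\bM_j$. For $v\in\bM$ put
$$F_v(\tau)=\Theta_F\Big(\exp\big(\textstyle\sum_j\tau_j\theta^{(j)}\big)v\Big)\in\cN[[\tau]].$$
Let $\cU$ be the $K[\tau]$-span of these series. It is stable under $\partial_j=\partial/\partial\tau_j$. It is also stable under $\g$ acting on $\cN$, because ${\rm Ad}(\exp\tau_j\theta)$ is polynomial in $\tau_j$. For the same reason
$$\cN_i=\{n\in\cN;\ \exp(\tau_i\theta)n\in\cU\}$$
is a $\g$-submodule of $\cN$. Our aim in this section is:

\begin{proposition}\label{sep}
The composition $\bM\ra\cN\ra\cN/\cN_i$ factors through the quotient of $\bM$ in which $\bM_i$ is replaced by $E_i$.
\end{proposition}

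We need three lemmas.

\begin{lemma}\label{fg}
Fix integers $\nu_2,\dots,\nu_g$, and let $\cN'$ be the sum of the weight spaces of $\cN$ of weights $(*,\nu_2,\dots,\nu_g)$. Then $\cN'$ is an ${\mathfrak{sl}}_2$-module that is finitely generated over $K[\theta]$.
\end{lemma}

{\it Proof}. The module $\bM$ is induced from $\rho_0^{\vee}\otimes\bM_1\otimes\dots\otimes\bM_r$. So it has an exhaustive ascending filtration with quotients $\bM(\rho)$, in which each $\rho$ occurs finitely often and $k_g$ is bounded below. Consider the $\rho$ that contribute to $\cN'$. They satisfy $k_2+\dots+k_g\leq\nu_2+\dots+\nu_g$, so $k_2,\dots,k_g$ are bounded. Since $\zeta_S$ kills $\cN$, one of the numbers $\sum\epsilon_a(k_a-a)$ is a root of $S$, so $k_1$ is bounded too. Thus finitely many $\rho$ contribute. Finally $\bM(\rho)={\rm Sym}(\n)\otimes\rho^{\vee}$, and every $\theta_{ab}$ other than $\theta$ raises $\nu_2+\dots+\nu_g$. So each contribution is finitely generated over $K[\theta]$. \qed

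\medskip

Put $\Delta=\prod_j\tau_j\prod_{j<l}(\tau_j-\tau_l)$.

\begin{lemma}\label{laplace}
Let $v\in\bM$ be a weight vector. There are integers $m,m'$ such that
$$\exp(-\tau_i\theta)\,\partial_i^{m'}\big(\Delta^m\theta^mF_v(\tau)\big)\in\cN[\tau].$$
\end{lemma}

{\it Proof}. The coefficients of $F_v$ lie in a module $\cN'$ as in Lemma \ref{fg}. This is an object with integral weights of the lowest weight category $\cO$ of ${\mathfrak{sl}}_2$. Let $M(a)$ be the Verma module of lowest weight $a$. Every such object is a quotient of $M(0)\otimes W$ with $W$ finite dimensional \cite[3.8]{Humphreys}. Dually, it embeds in some $M(0)^{\vee}\otimes W$. As $M(0)^{\vee}$ maps onto $M(2)$ with one dimensional kernel, we get an ${\mathfrak{sl}}_2$-linear map
$$\cN'\ra M(2)\otimes W$$
with finite dimensional kernel. In the series under consideration the terms of degree $n$ in $\tau$ have $h$-weight $2n$ plus a constant. So it is enough to prove the assertion for the image $\widetilde F$ of $F_v$ in $(M(2)\otimes W)[[\tau]]$.

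Write $M(2)=K[y]$, where $\theta$ acts by $y$ and $\theta^-y^n=-n(n+1)y^{n-1}$. Write
$$\widetilde F=\sum_{n\geq0}\frac{y^n}{(n+1)!}\otimes w_n(\tau).$$
By homogeneity $w_n\in W[\tau]$. Let $\lambda:M(2)\otimes W\ra W$ be evaluation at $y=0$. Then
\begin{equation}\label{gen}
\sum_n(-s)^nw_n(\tau)=\exp(-s\theta^-)\,\lambda\big(\exp(s\theta^-)\widetilde F\big).
\end{equation}
On each factor $\bM_j$ use the identity in $SL_2$
$$\exp(s\theta^-)\exp(\tau_j\theta)=
\exp\Big(\frac{\tau_j\theta}{1+s\tau_j}\Big)(1+s\tau_j)^{-h}\exp\Big(\frac{s\theta^-}{1+s\tau_j}\Big).$$
Here $\theta^-$ is locally nilpotent, $h$ has integer eigenvalues, and $\lambda$ kills all but finitely many weight spaces. Hence (\ref{gen}) is a polynomial in $s,\tau$ divided by a power of $\prod_j(1+s\tau_j)$.

Expand it in partial fractions with respect to $s$. For some $m$ and all large $n$ we get
$$\Delta^mw_n=\sum_j\tau_j^{n+1}c_j(n,\tau),$$
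with $W$-valued polynomials $c_j$. Summing over $n$ gives
$$\Delta^my\widetilde F=u+\sum_j\exp(\tau_jy)u_j,\qquad u,u_j\in(M(2)\otimes W)[\tau].$$
On $M(2)\otimes W$ the operator $\theta-y$ is nilpotent and commutes with $y$. After increasing $m$, we therefore get an identity of the same shape for $\Delta^m\theta^m\widetilde F$, with $\exp(\tau_j\theta)$ in place of $\exp(\tau_jy)$. A high power of $\partial_i$ kills all its terms except the one with $j=i$. \qed

\begin{lemma}\label{nil}
Let $\bM'=\bigotimes_{j\neq i}\bM_j$, and let $\Theta$ be a $\g$-linear map defined on $\bM_i\otimes\bM'$. Assume that for each $v'\in\bM'$ we have $\Theta(\theta^mv_{\rho_i}\otimes v')=0$ for all large $m$. Then $\Theta$ factors through $E_i\otimes\bM'$.
\end{lemma}

{\it Proof}. Consider the linear maps $\psi_m=\Theta(\theta^mv_{\rho_i}\otimes\,\cdot\,)$ on $\bM'$. For the natural action of $\g$ on linear maps we have $\theta^-\psi_m=-m(k_1+m-1)\psi_{m-1}$, where $k_1$ refers to $\rho_i$. Now $\bM'$ is a union of finite dimensional $\theta^-$-stable subspaces, and if $\psi_m$ vanishes on one of them then so does $\theta^-\psi_m$. By descending induction $\psi_0=0$ if $k_1>0$, and $\psi_{1-k_1}=0$ if $k_1\leq0$. \qed

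\medskip

{\it Proof of Proposition \ref{sep}}. The space $\exp(-\tau_i\theta)\cU$ is stable under all $\tau_j$ and $\partial_j$. So it contains the coefficients of every polynomial that belongs to it. The polynomial in Lemma \ref{laplace} therefore has coefficients in $\cN_i$.

It follows that, mod $\cN_i$, the series $\Delta^m\theta^mF_v$ has degree $<m'$ in $\tau_i$. Since $\Delta$ is homogeneous, the same holds for each homogeneous component of $\theta^mF_v$. In particular, for $n\geq m'$, the class of $\Theta_F((\theta^{(i)})^nv)$ in $\cN'/(\cN'\cap\cN_i)$ is killed by $\theta^m$. By Lemma \ref{fg} the kernel of $\theta^m$ on this quotient is finite dimensional, while the weights of these classes tend to infinity. So the classes vanish for large $n$, and Lemma \ref{nil} applies. \qed

\section{Classicality}\label{class}

\subsection{Crossing the non-ordinary divisor}
The geometric part of Theorem \ref{A} is:

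\begin{proposition}\label{cross}
We have $\cN_i\subset V^i\cA$ for $0\leq i\leq r$.
\end{proposition}

From now on set $\tau_0=0$. Let $\cJ_{\theta}\subset\cJ$ be the locus where
$$b_j=b_0\exp(\tau_j\theta),\qquad 1\leq j\leq r,$$
for some scalars $\tau_j$. For a frame $b$ let $\cJ_b\subset\cJ_{\theta}$ be the locus where $b_0=b$. The $\tau_j$ are \'etale coordinates on $\cJ_b$. If $b$ is ordinary then $\iota(b)\in\cJ_b$, and the Taylor series of $vF$ at this point is $F_v(\tau)(b)$.

For $n\in\cN_i$ choose an expression $\exp(\tau_i\theta)n=\sum a_v(\tau)F_v(\tau)$ with $a_v\in K[\tau]$, and put
$$\widetilde n=\sum a_v(\tau)\cdot vF.$$
This function is defined on {\it all} of $\cJ_{\theta}$, including its non-ordinary part. For ordinary $b$, its Taylor series on $\cJ_b$ at $\iota(b)$ is $(\exp(\tau_i\theta)n)(b)$.

We recall the description of $J^r$ over $Ig$ given by Serre--Tate theory \cite{Katz,book,BV}. In the Igusa frame $p^{-1}\Phi(x_1^*e)=e+f\Psi$, where $\Psi$ is a symmetric matrix. Up to sign its entries are $p^{-1}\log(\phi(q_{ab})/q_{ab}^p)$, the $q_{ab}$ being the Serre--Tate parameters. The entries of $\Psi,\d\Psi,\dots,\d^{r-1}\Psi$ identify the fibers of $J^r\times_{\widehat X}Ig\ra Ig$ with closed unit polydiscs, and the canonical section is the origin. Moreover $z_j$ is spanned by $e+f\sum_{m<j}p^{-m}\phi^m(\Psi)$.

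Let ${\mathbb B}$ be the subpolydisc on which all these coordinates vanish except $\psi=\Psi_{11}$, $\d\psi,\dots,\d^{r-1}\psi$. For an Igusa frame $b$ it maps to $\cJ_b$, with
\begin{equation}\label{tau}
\tau_j=\sum_{m<j}p^{-m}\phi^m(\psi).
\end{equation}

\begin{lemma}\label{support}
We have $\cN_i\subset V^i\cA^{ord}$.
\end{lemma}

{\it Proof}. We may assume $i\geq1$. Let $n\in\cN_i$, and restrict $\widetilde n$ to the disc $\d\psi=\dots=\d^{r-1}\psi=0$ in ${\mathbb B}$. We get a restricted power series in $\psi$ over $\cV$. It equals $\exp(\tau_i\theta)n$, where now $\tau_i=\sum_{m<i}p^{-m}\psi^{p^m}$ by (\ref{tau}).

Suppose $q^T$ occurs in a Fourier expansion of $n$. Then $\exp(a\tau_i)\in\bQ_p[[\psi]]$ converges on the closed unit disc, where $a$ is a unit multiple of $T_{11}$. This function has no zero there, since it solves a non-singular linear differential equation of order one. So it lies in $1+p\psi\bZ_p\langle\psi\rangle$. Taking logarithms gives $a\tau_i\in p\bZ_p[\psi]$, that is, $p^i|T_{11}$.

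Now $\cN_i$ is $Q$-stable. Using $GL_g(\bZ_p)$, we see that the quadratic form $T$ vanishes mod $p^i$ on all primitive vectors, so $T\equiv0$ mod $p^i$. Apply (P3) and (P1) to the finite dimensional $Q$-stable subspaces of $\cN_i$. \qed

\medskip

Write $n=V^in'$. The functions $\widetilde n$ and $n'\circ\pi_i$ have the same Taylor series on $\cJ_b$ at $\iota(b)$. Hence
\begin{equation}\label{identity}
\widetilde n=n'\circ\pi_i
\end{equation}
on the connected component of $\iota(b)$ in $\cJ_b$, for any ordinary frame $b$ over any complete extension of $K$.

Suppose $b$ is obtained from an Igusa frame by changing only the basis $(e_1,f_1)$ of the plane $\langle e_1,f_1\rangle$. The new $\tau_j$ are then fractional linear functions of the old ones. The complement in ${\mathbb B}$ of their poles is connected and contains the origin. So (\ref{identity}) holds at every point of $\cJ_b$ whose underlying jet lies in ${\mathbb B}$.

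\medskip

{\it Proof of Proposition \ref{cross}}. Let $\overline x\in X(k)$ have $p$-rank $g-1$. Its polarized $p$-divisible group is the product of a supersingular group of height $2$ and an ordinary group. Take the universal deformation of the first factor, over $\Lambda=R[[t]]$, and the canonical lift of the second. By the Serre--Tate theorem this defines a point $x\in X(\Lambda)$. The Hasse invariant has a simple zero on this formal curve, by Igusa's theorem. So the curve is transversal to the non-ordinary divisor.

Make $\Lambda$ a $\d$-ring by $\phi(t)=t^p$. Then $x$ lifts to $J^r(\Lambda)$. Choose a frame $b$ over $\Lambda$ in which $e_1,f_1$ span the first factor, while $\Phi e_a=pe_a$ and $\Phi f_a=f_a$ for $a\geq2$. Then
$$z_j=\langle\alpha_je_1+\beta_jf_1,\ e_2,\dots,e_g\rangle,$$
where $\alpha_j,\beta_j$ generate the unit ideal of $\Lambda[1/p]$. Replacing $f_1$ by $f_1+ce_1$, with $c\in R$, replaces $\alpha_j$ by $\alpha_j-c\beta_j$. So, given a maximal ideal ${\mathfrak m}$ of $\Lambda[1/p]$, we may assume that no $\alpha_j$ lies in ${\mathfrak m}$. Our jet then lifts to a point of $\cJ_{\theta}$ over the local ring $\Lambda[1/p]_{\mathfrak m}$, with $\tau_j=\beta_j/\alpha_j$. The value of $\widetilde n$ at this point lies in that local ring.

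Let $\Lambda^{ord}$ be the $p$-adic completion of $\Lambda[1/t]$. Embed it as a $\d$-ring in the Witt ring of an algebraic closure of $k((t))$. Over the latter ring $x$ is ordinary and has an Igusa frame that differs from $b$ only in $(e_1,f_1)$. In that frame only the entry $\Psi_{11}$ of $\Psi$ can be non-zero. So our jet lies in ${\mathbb B}$, and (\ref{identity}) applies.

Let $n$ run through a finite dimensional $Q$-stable subspace of $\cN_i$. The corresponding $n'$ are the components of a section $s'$, over the ordinary locus, of a bundle attached to a representation of $Q$. We have shown that $x_i^*s'$, evaluated at our jet, is regular at ${\mathfrak m}$. As ${\mathfrak m}$ is arbitrary, it has coordinates in $\Lambda[1/p]$. Let $s$ be obtained from $s'$ by applying $\phi^{-i}$ to the constants $K$; this is legitimate since $X$ is defined over $\bZ_p$. The coordinates just mentioned are the images under $\phi^i$ of the coordinates of $x^*s$, which lie in $\Lambda^{ord}[1/p]$. Since $\phi^i(t)=t^{p^i}$, the coordinates of $x^*s$ lie in $\Lambda[1/p]$.

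Choose a $Q$-stable lattice and scale $s$ to be integral over $X^{ord}$. Then $x^*s$ has coordinates in $\Lambda$ for all our curves $x$. Suppose that on an affine open subset of $\widehat X$ we have $s=s_0+p^ms_1$, with $s_0$ regular and $s_1$ integral over $X^{ord}$. Then $s_1$ mod $p$ is regular on all our curves. The points of $p$-rank $g-1$ are dense in the non-ordinary divisor \cite{Koblitz}, and a pole along a divisor is visible on any transversal curve through a general point of it. So $s_1$ mod $p$ has no pole, and we can replace $m$ by $m+1$.

Hence $s$ extends to $\widehat X$. By (C1) it is algebraic, and so is $s'$. \qed

\subsection{Proof of Theorem \ref{A}}
Put ${\mathcal T}=\bigoplus_{i=0}^rV^i\cA_+$; cf. Lemma \ref{direct}. By Proposition \ref{sep}, $\cN/\sum\cN_i$ is a quotient of $E_0\otimes\dots\otimes E_r$. By Proposition \ref{cross}, $\cN/(\cN\cap{\mathcal T})$ is therefore finite dimensional. We claim that
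\begin{equation}\label{inclusion}
\cN\subset\cA_0\oplus{\mathcal T}.
\end{equation}

Let $E(\rho)$ be an irreducible summand of $\cN/(\cN\cap{\mathcal T})$, so that all $k_a\leq0$. Lift $\rho^{\vee}\subset E(\rho)$ to $\cN$, $L$-equivariantly, and let $v$ be the lift of $v_{\rho}$. Then $\n^-$ maps the lift of $\rho^{\vee}$ to vectors of ${\mathcal T}$ whose weights have entries $\leq0$. These vanish by Lemma \ref{plus}. Likewise $\theta^{1-k_1}v\in{\mathcal T}$ vanishes, because the second entry of its weight is $k_2\leq0$. (This step has no counterpart for $g=1$.) So $v$ generates a finite dimensional module, and $v\in\cA_0$ by Lemma \ref{fin}. This proves (\ref{inclusion}).

Accordingly write $\Theta_F=\Theta_c+\sum_i\Theta_i$, where $\Theta_c$ takes values in $\cA_0$ and $\Theta_i$ in $V^i\cA_+$. For $j\neq i$ the projection to $V^i\cA_+$ kills $\cN_j$, by Proposition \ref{cross}. By Proposition \ref{sep}, $\Theta_i$ thus factors through $\bM_i\otimes\bigotimes_{j\neq i}E_j$. The map $\Theta_c$ kills all vectors of non-zero weight, so it factors through $\bigotimes_jE_j$ by Lemma \ref{nil}. By Lemma \ref{principle} there are $f_i\in\cC_i(w)$ with $\Theta_F=\sum_i\Theta_{f_i^{[i]}}$, and then $F=\sum_if_i^{[i]}$. \qed

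\section{Hecke operators and infinitesimal characters}\label{hecke}

It remains to prove Theorem \ref{B}. We restrict to superspecial discs, where classical forms turn out to be dense, and carry over by continuity a relation that holds for classical eigenforms.

\subsection{Restriction to superspecial discs}
Let ${\mathbb X}$ be the polarized $p$-divisible group of the $g$th power of a supersingular elliptic curve over $k$, and let $I$ be its automorphism group. This is a compact $p$-adic Lie group with ${\rm Lie}\,I\otimes K\simeq\g$. Let $\Sigma$ be the set of pairs $(\overline x,\alpha)$, where $\overline x\in X(k)$ and $\alpha$ is an isomorphism from ${\mathbb X}$ to the polarized $p$-divisible group at $\overline x$. It is a finite union of copies of $I$, and it meets every component of $X$.

The algebra $\cH$ acts on functions on $\Sigma$ through $\alpha\mapsto\ell^{-m/2}\beta\alpha$. This action commutes with $I$, so it is given by matrices over $\bZ_p[I]$. Let $\bT$ be the closure of the image of $\cH$ in the ring of matrices over $\bZ_p[[I]]$. It is a compact commutative ring.

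Fix a basis $(I_n)$ of uniform open normal subgroups of $I$. Let $C_n$ be the Banach space of functions $\Sigma\ra\bC_p$ that are analytic on each $I_n$-orbit. The action of $\bT$ on $C_n$ has norm $\leq1$ and is continuous for the operator norm. Let $B_n$ be the closed $\bQ_p$-algebra of operators that it generates. The center $Z$ acts on $C_n$ by bounded operators that commute with $B_n$.

Let $\Xi$ be the $K$-analytic manifold of $K$-points of the space constructed like $\cJ$, with $X$ replaced by the deformation space of ${\mathbb X}$. By the Serre--Tate theorem each $\xi\in\Xi$ gives a map
$$\iota_{\xi}:\Sigma\ra\cJ(K),$$
compatible with $\cH$. Trivialize $H$ horizontally by the isocrystal of ${\mathbb X}$. Then $I$ acts on the local coordinates $(b_0,\dots,b_r)$ by diagonal left translation. So $\iota_{\xi}$ is locally analytic, and pull back by $\iota_{\xi}$ commutes with $Z$. Composing with $\pi_0$ gives a map $\cA\otimes\bC_p\ra C_n$ for large $n$. This map is injective, since ${\rm Lie}\,I$ spans the tangent spaces of $P$.

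Choose a scalar cusp form $s$ over $R$, of weight $\geq g+1$, whose reduction vanishes at none of the finitely many points $\overline x$ above. This is possible because $\det\omega$ is ample on the minimal compactification.

\begin{lemma}\label{dense}
Fix $\xi$. Every locally analytic function on $\Sigma$ lies in the closure of $s\cA\otimes\bC_p$ in $C_n$, for all large $n$.
\end{lemma}

{\it Proof}. As $s$ has no zero on $\Sigma$, it is enough to prove this for $\cA$. The map $\pi_0\iota_{\xi}:\Sigma\ra P(K)$ is injective, because $I$ acts freely on bases of the isocrystal. The variety $P_K$ is quasi-affine, so finitely many elements of $\cA$ embed it in an affine space.

Near each point of $\Sigma$ a locally analytic function extends to an analytic function on $P$, and hence to a small polydisc in that affine space. By compactness it extends to a finite disjoint union of closed polydiscs of equal radius. Extend it by zero to a product of finite unions of closed discs. On such a product polynomials are dense, by the non-archimedean Runge theorem. Finally take $n$ so large that each $I_n$-orbit maps analytically into one polydisc. \qed

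\medskip

The elements of $s\cA$ are nearly holomorphic cusp forms, and all entries of their weights are $\geq g+1$. By the Petersson product they generate a semisimple module for $\g$ and $\cH$. Thus $s\cA\otimes\bC_p$ is contained in the sum of the modules $U(\g)f$, where $f$ runs through the holomorphic cuspidal eigenforms of weights $k_1\geq\dots\geq k_g\geq g+1$. We call such an $f$ {\it regular}. For $n$ as in Lemma \ref{dense}, its eigenvalues define a continuous character $\lambda_f$ of $B_n$.

\subsection{A relation for classical eigenforms}
We use the following results.

\medskip

(G1) \cite[VI.5, VI.6, VII.4]{FC} Let $d=g(g+1)/2$, let $f$ be regular, and put $\kappa=(k_a-g-1)_a$. Let ${\mathbb V}_{\kappa}$ be the local system of highest weight $\kappa$ in the $|\kappa|$th tensor power of the \'etale $H^1$ of the universal abelian scheme. The eigenvalues of $f$ occur in $H^d(X_{\overline\bQ},{\mathbb V}_{\kappa})$, and their eigenspace has a non-zero Hodge--Tate component of Hodge degree $d+|\kappa|$. Frobenius at a prime $\ell\nmid pN$ is a root of the Hecke polynomial. This polynomial is monic of degree $2^g$, and its $j$th coefficient is a $\bZ[1/\ell]$-combination of isogeny correspondences of multiplier $\ell^j$, independent of $\kappa$.

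(G2) The absolute Galois group of a $p$-adic field is topologically finitely generated \cite{Jannsen}. A topologically finitely generated profinite group of finite exponent is finite \cite{Zelmanov}.

(G3) (Shirshov; cf. \cite[4.2]{Rowen}) A finitely generated algebra over a commutative ring is a finite module if it satisfies a monic polynomial identity and all words in its generators are integral.

(G4) \cite{Sen} A continuous representation of the Galois group of a $p$-adic field in the units of a $\bQ_p$-Banach algebra ${\mathcal B}$ has a Sen operator in ${\mathcal B}\widehat\otimes\bC_p$. Up to conjugation it is compatible with continuous homomorphisms of Banach algebras.

\begin{proposition}\label{senrel}
For $n$ as above there is a monic polynomial $S_n\in(B_n\widehat\otimes\bC_p)[Y]$ such that $\lambda_f(S_n)$ vanishes at $\chi_1+\dots+\chi_g$ for every regular $f$, where $\chi$ is as in (\ref{chi}).
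\end{proposition}

{\it Proof}. On the absolute Galois group of $\bQ(\mu_{pN})$ the cyclotomic character has a square root with values in $1+p\bZ_p$. Let $W_f$ be the $\overline\bQ_p$-eigenspace of $f$ in (G1), twisted by the $|\kappa|$th power of this square root. Up to a sign fixed by convention, $W_f$ has the Sen weight
$$d+|\kappa|/2=(\chi_1+\dots+\chi_g+d)/2.$$
The twist rescales Frobenius just as we rescaled isogenies in defining the action of $\cH$. By (G1), Chebotarev's theorem and the compactness of $\bT$, we obtain the following. For each Galois element $\gamma$ there is a monic $P_{\gamma}\in\bT[Y]$ of degree $2^g$ such that
\begin{equation}\label{congr}
\lambda_f(P_{\gamma})(\gamma)=0\ \text{ on }W_f,\ \text{ for all regular }f.
\end{equation}

We next bound dimensions. The elements of $\bT$ of norm $\leq|p|$ on $C_n$ form an ideal of finite index $c$. By (\ref{congr}), an eigenvalue of $\gamma$ on $W_f$ lies, mod $p$, in a ring with at most $c^{2^g}$ elements. So there is an integer $m$, independent of $f$ and $\gamma$, such that all eigenvalues of $\gamma^m$ lie in the torsion free group $1+p\cO_{\bC_p}$. The Zariski closure of the group generated by $\gamma^m$ in $GL(W_f)$ is then connected.

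Let $\Gamma$ be the closed subgroup generated by the $m$th powers in a decomposition group at $p$. By (G2) it is open in that group. So its Zariski closure in $GL(W_f)$ is the identity component of the closure of the decomposition group. Choose an irreducible $\Gamma$-constituent $W'_f$ of $W_f$ that has the Sen weight found above. It is an irreducible representation of a connected algebraic group in which every element has at most $2^g$ distinct eigenvalues. It therefore has at most $2^g$ distinct weights, and this bounds $\dim W'_f$ in terms of $g$.

By the Amitsur--Levitzki theorem $\prod_f{\rm End}(W'_f)$ thus satisfies a monic polynomial identity. Let ${\mathcal R}$ be its $\bT$-subalgebra generated by finitely many topological generators of $\Gamma$ and their inverses. By (\ref{congr}) and (G3), ${\mathcal R}$ is a finite $\bT$-module. So it is compact, it contains the image of $\Gamma$, and its topology is the quotient topology from a finite free $\bT$-module.

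The separated completion ${\mathcal B}$ of ${\mathcal R}\otimes_{\bT}B_n$ is a Banach algebra that is finite over $B_n$. It carries a continuous representation of $\Gamma$ and maps continuously to every ${\rm End}(W'_f)$. The Sen operator given by (G4) is integral over $B_n\widehat\otimes\bC_p$. A monic equation for it yields $S_n$ after an affine change of variable. \qed

\subsection{Proof of Theorem \ref{B}}
Extend scalars to $\bC_p$. Since $\zeta_{SS'}=\zeta_S\zeta_{S'}$, we may assume that $F\neq0$ lies in an $\cH$-stable space $W$, of finite dimension $m$, on which $\cH$ has a single generalized eigencharacter $\lambda$. We regard elements of $W$ as vector valued functions on $\cJ$.

Let $\xi\in\Xi$ be such that $W_{\xi}=\iota_{\xi}^*W$ is non-zero. Choose $n$ such that Lemma \ref{dense} applies to all components of $W_{\xi}$. By Proposition \ref{senrel} the bounded operator $\zeta_{S_n}$ on $C_n$ kills $U(\g)f$ for every regular $f$. So it kills the closure of $s\cA\otimes\bC_p$, and hence it kills $W_{\xi}$.

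The algebra $B_n$ preserves $W_{\xi}$. It has a single generalized eigencharacter there, namely the unique continuous extension of $\lambda$. So $\zeta_{S_n}-\zeta_{\lambda(S_n)}$ is a combination of elements of $Z$ whose coefficients commute with $Z$ and with each other and act nilpotently on $W_{\xi}$. It follows that
\begin{equation}\label{last}
\big(\zeta_{\lambda(S_n)}^m F\big)\circ\iota_{\xi}=0.
\end{equation}

The polynomials $\lambda(S_n)\in\bC_p[Y]$ are monic and do not depend on $\xi$. Thus $\Xi$ is covered by countably many closed subsets, on each of which (\ref{last}) holds with a fixed $n$. By Baire's theorem one of them has non-empty interior. For that $n$ the form $\zeta_{\lambda(S_n)}^mF$ vanishes on a non-empty open set of $K$-points in every component of $\cJ$, so it is zero. Hence $F$ is admissible. This ends the proof of Theorem \ref{B}, and with it that of Theorem \ref{main}. \qed

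\end{document}
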